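# A short proof of asymptotic stability for ground states of the 1D NLS with a finite band periodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h_0=-\frac{d^2}{dx^2}+P(x)$ be a periodic operator with finitely many spectral bands. Cuccagna and Visciglia proved that, under spectral hypotheses and a Fermi golden rule, the ground states of $iu_t-h_0u+\beta(|u|^2)u=0$ are asymptotically stable in $H^1(\mathbb R)$. We give a simpler proof, under slightly weaker hypotheses. It uses no normal forms, and no Jost functions, wave operators or dispersive estimates for the linearized operator.

## §1 Introduction

Let $P$ be a smooth real function of period 1, set $h_0=-\frac{d^2}{dx^2}+P(x)$, and let $u$ solve
$$iu_t-h_0u+\beta(|u|^2)u=0,\qquad u(0)=u_0\in H^1(\mathbb R).\tag{1.1}$$
We are interested in solutions which start near a standing wave $e^{it\omega}\phi_\omega(x)$. The first group of hypotheses gives orbital stability.

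**(H1)** $\Sigma:=\sigma(h_0)$ is a finite union of bands, and $\inf\Sigma=0$.

**(H2)** $\beta\in C^\infty(\mathbb R,\mathbb R)$ and $\beta(0)=\beta'(0)=\beta''(0)=0$.

**(H3)** For some $p>1$ we have $|\partial_v^k\beta(v^2)|\lesssim|v|^{p-k-1}$ when $|v|\ge1$ and $k=0,1$.

**(H4)** For $\omega$ in an open interval $\mathcal O\subset(0,\infty)$, the equation $(h_0+\omega)\phi=\beta(\phi^2)\phi$ has a positive solution $\phi_\omega\in H^1$ which is $C^1$ in $\omega$.

**(H5)** The mass $q(\omega)=\|\phi_\omega\|_{L^2}^2$ satisfies $q'>0$.

**(H6)** $L_+=h_0+\omega-\beta(\phi_\omega^2)-2\beta'(\phi_\omega^2)\phi_\omega^2$ has trivial kernel and a single negative eigenvalue, which is simple.

The second group concerns the linearization $H=H_{\omega_0}$ at a fixed $\omega_0\in\mathcal O$, see (2.1). Its essential spectrum is $\sigma_e=\bigcup_\pm\pm(\omega_0+\Sigma)$. A *threshold* is an endpoint of a band of $\sigma_e$. A threshold $\lambda$ is a *resonance* if $Hv=\lambda v$ has a nonzero bounded solution.

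**(H7)** The eigenvalues of $H$ are $0$ and finitely many pairs $\pm\lambda_j\notin\sigma_e$, with $\lambda_j>0$ simple. Each $2\lambda_j$ lies in $\sigma_e$ and is not a threshold. No threshold is a resonance.

**(H8)** If $2\lambda_j=\lambda_k\pm\lambda_l$, then the sign is $+$ and $k=l=j$.

**(H9)** The Fermi golden rule, Hypothesis 2.2 below, holds.

**Theorem 1.1.** *Assume (H1)–(H9). There are $\epsilon_0>0$ and $C>0$ with the following property. If $\inf_\gamma\|u_0-e^{i\gamma}\phi_{\omega_0}\|_{H^1}<\epsilon<\epsilon_0$, then there are $\omega_+\in\mathcal O$, $\theta\in C^1(\mathbb R,\mathbb R)$ and $u_+\in H^1$ such that $\|u_+\|_{H^1}\le C\epsilon$ and*
$$\lim_{t\to+\infty}\|u(t)-e^{i\theta(t)}\phi_{\omega_+}-e^{-ith_0}u_+\|_{H^1}=0.$$

This is Theorem 1.1 of Cuccagna and Visciglia [CV], except that our (H8) is weaker. They require $(m-n)\cdot(\lambda_1,\lambda_2,\dots)\ne0$ for all distinct multi-indices with $|m|,|n|\le3$, which implies (H8). They also impose a nonresonance condition at the thresholds, which we do not need.

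The subject goes back to Soffer and Weinstein [SW1] and Buslaev and Perelman [BP]. The damping of internal modes by the Fermi golden rule comes from [Si, BP, SW2]. Mizumachi [M] treated finite energy data on the line by combining smoothing and Strichartz estimates, and [C1, CMi] developed the energy space theory for large ground states. To reach periodic potentials, [CV] constructs Jost functions, wave operators and an eigenfunction expansion for $H$. It derives dispersive and weighted decay estimates for $e^{-itH}$, extends the Christ–Kiselev lemma to Birman–Solomjak spaces, and puts the equations for the internal modes in normal form. For nonperiodic problems, normal forms were later avoided by the refined profiles of Cuccagna and Maeda [CMa]. We know of no other proof in the periodic case.

Three observations replace these constructions.

1. Orbital stability already bounds the mass of the radiation, and an internal mode which did not decay would radiate more than this. So the modes and the radiation can be estimated by one linear inequality, with the orbital bound on its right side (Lemma 3.1). It follows by Plancherel's theorem from a stationary estimate, which is proved by compactness.
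2. Modulation produces a nonlocalized term $\ell(t)\sigma_3$, treated in [BP, CV] through the spectral projections of $H$ (see [Be] for another method). A scalar phase removes it from the first component. At positive time frequencies the second component is elliptic, and there the term is a small perturbation.
3. The flow of $h_0$ has no local decay, because of the band edges. A method of images nevertheless converts local decay of a solution into a Strichartz bound and scattering (Lemma 3.2).

Several ideas are borrowed. Lemma 3.1 is modelled on the two point local energy decay of Metcalfe, Sterbenz and Tataru [MST] for wave equations. Orbital bounds also enter the Fermi golden rule argument of Kowalczyk, Martel and Muñoz [KMM], through virial functionals. The compactness argument is of the kind used for limiting absorption [Ag]. The passage from smoothing to Strichartz estimates is as in [RS, M]. The coordinates of §2 are those of [BP, CV].

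We quote the classical theory of orbital stability (§2), the spectral theory and dispersive estimate for the unperturbed operator $h_0$ (§5), and the Christ–Kiselev lemma. These are also inputs of [CV]. No result proved in [CV] is used.

**Notation.** We set $\|f\|_{L^{2,\tau}}=\|\langle x\rangle^\tau f\|_{L^2}$, $\|f\|_{H^{k,\tau}}=\|\langle x\rangle^\tau f\|_{H^k}$ and $X=H^{1,-2}$. In mixed norms the time variable comes first. The $L^2$ product $\langle\cdot,\cdot\rangle$ is linear in the first entry, and $R_H(\zeta)=(H-\zeta)^{-1}$. We write $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$. The operator $A=h_0+\|P\|_{L^\infty}+11$ satisfies $\|A^{1/2}f\|_{L^2}\approx\|f\|_{H^1}$. Implicit constants never depend on $\epsilon$ or on the time interval.

## §2 Linearization and modulation

Set $\Phi_\omega={}^t(\phi_\omega,\phi_\omega)$ and
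$$H_\omega=\sigma_3(h_0+\omega)+V_\omega,\qquad V_\omega=-\beta(\phi_\omega^2)\sigma_3-\beta'(\phi_\omega^2)\phi_\omega^2\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.\tag{2.1}$$
Then $H_\omega$ is real, $\sigma_3H_\omega$ is selfadjoint and $\sigma_1H_\omega=-H_\omega\sigma_1$. The generalized kernel of $H_\omega$ is spanned by $\sigma_3\Phi_\omega$ and $\partial_\omega\Phi_\omega$, with $H_\omega\sigma_3\Phi_\omega=0$ and $H_\omega\partial_\omega\Phi_\omega=-\sigma_3\Phi_\omega$. These facts and the next theorem are classical [We1, We2, GSS].

**Theorem 2.1.** *Assume (H1)–(H6).*

*(a) For $\omega$ near $\omega_0$ we have $\langle\sigma_3H_\omega R,R\rangle\gtrsim\|R\|_{H^1}^2$ whenever*
$$\langle R,\Phi_\omega\rangle=\langle R,\sigma_3\partial_\omega\Phi_\omega\rangle=0.\tag{2.2}$$

*(b) For $u_0$ as in Theorem 1.1 and $\epsilon$ small, the solution is global and $u=e^{i\theta(t)}(\phi_{\omega(t)}+r(t))$. Here $\theta,\omega\in C^1(\mathbb R,\mathbb R)$, the vector $R={}^t(r,\bar r)$ satisfies (2.2) with $\omega=\omega(t)$, and $\|r(t)\|_{H^1}+|\omega(t)-\omega_0|\lesssim\epsilon$ for all $t$.*

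Regard $b(u)=\beta(|u|^2)u$ as a smooth map of $\mathbb R^2$, with differentials $b',b''$. Put
$$n_\omega(r)=-b(\phi_\omega+r)+b(\phi_\omega)+b'(\phi_\omega)r,\qquad N_\omega(R)={}^t\big(n_\omega(r),-\overline{n_\omega(r)}\big).$$
With $\dot\gamma=\dot\theta-\omega$, equation (1.1) becomes
$$iR_t=H_\omega R+\dot\gamma\,\sigma_3(\Phi_\omega+R)-i\dot\omega\,\partial_\omega\Phi_\omega+N_\omega(R).\tag{2.3}$$

For $\omega$ near $\omega_0$ the simple eigenvalues $\lambda_j$ continue to $\lambda_j(\omega)$, with real eigenvectors $\xi_j(\omega)$. By Theorem 2.1(a) we can normalize $\langle\xi_j,\sigma_3\xi_j\rangle=1$. Let $P_d(\omega)$ be the Riesz projection for the eigenvalues $0$ and $\pm\lambda_j(\omega)$, and let $P_c(\omega)=1-P_d(\omega)$.

The functions $\phi_\omega$ and $\xi_j(\omega)$ decay exponentially. By the implicit function theorem and the perturbation theory of isolated eigenvalues, they are smooth in $\omega$ with values in every $H^{k,\tau}$. The same then holds for the kernel of the finite rank operator $P_d(\omega)$. We write $V,P_d,P_c$ for the values at $\omega_0$.

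By (2.2) we can split
$$R=Z+f,\qquad Z=\sum_j\big(z_j\xi_j(\omega)+\bar z_j\sigma_1\xi_j(\omega)\big),\qquad f=P_c(\omega)R={}^t(\eta,\bar\eta),\tag{2.4}$$
where $z_j=\langle R,\sigma_3\xi_j(\omega)\rangle$. Thus $|z|+\|f\|_{H^1}\lesssim\epsilon$.

Let $z^\mu$ run over the distinct monomials $z_jz_k$, $z_j\bar z_k$, $\bar z_j\bar z_k$. Let $\Lambda_\mu$ be the corresponding frequency $\lambda_j+\lambda_k$, $\lambda_j-\lambda_k$, $-\lambda_j-\lambda_k$. Taylor expansion at $\omega=\omega_0$ defines real Schwartz vectors $N_\mu$ by
$$P_cN_{\omega_0}(Z)=\sum_\mu z^\mu N_\mu+O(|z|^3).$$
When $z^\mu=z_j^2$ we write the index $j$ in place of $\mu$. By (H8), no other monomial has frequency $2\lambda_j$.

**Hypothesis 2.2.** For every $j$,
$$\Gamma_j:=\lim_{\delta\searrow0}\operatorname{Im}\langle R_H(2\lambda_j+i\delta)N_j,\sigma_3N_j\rangle>0 .$$

Up to a positive factor, $\Gamma_j$ is the coefficient $\Gamma_{j,j}$ in Hypothesis 4.4 of [CV]. We use only the following consequence.

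**Lemma 2.3.** *The equation $(H-2\lambda_j)v=N_j$ has no solution $v\in H^2$.*

*Proof.* Suppose $v$ is a solution. Replacing it by $P_c\operatorname{Re}v$, we may assume that $v=P_cv$ is real. Put $\zeta=2\lambda_j+i\delta$ and $y_\delta=\delta R_H(\zeta)v$, so that $R_H(\zeta)N_j=v+iy_\delta$.

Pair $(H-\zeta)y_\delta=\delta v$ with $\sigma_3Hy_\delta$ and take imaginary parts. Theorem 2.1(a) gives $\|y_\delta\|_{H^1}\lesssim\|v\|_{H^1}$. Any weak limit of $y_\delta$ lies in $\ker(H-2\lambda_j)=\{0\}$. So $R_H(\zeta)N_j$ converges weakly to the real vector $v$, and $\Gamma_j=0$. This is a contradiction. ∎

In [CV] the coefficient is first defined by pairing $R_H(2\lambda_j+i0)N_j$ with a different real vector. The same proof applies to that expression.

## §3 Spacetime estimates

We need two linear lemmas, proved in §7 and §8. In both, time norms are taken on $[0,T]$.

**Lemma 3.1 (local decay of radiation and modes).** *There is $\epsilon_1>0$ such that the following holds for every $T<\infty$. Let $z$ be $C^1$, let $\ell$ be real and continuous with $|\ell|\le\epsilon_1$, and let $f\in C([0,T],H^1)$ solve*
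$$if_t=(H+\ell(t)\sigma_3)f+\sum_\mu z^\mu N_\mu+F+G,\tag{3.1}$$
*where $f=\sigma_1\bar f$ and $G=-\sigma_1\bar G$. Then $\|f\|_{L^2X}+\|z\|_{L^4}^2\lesssim\mathcal B$, with*
$$\mathcal B=\|f\|_{L^\infty H^1}+\|z\|_{L^\infty}^2+\|F\|_{L^2L^{2,2}}+\|G\|_{L^1H^1}+\|P_df\|_{L^2L^2}+\sum_\mu\|(i\partial_t-\Lambda_\mu)z^\mu\|_{L^2}.$$

**Lemma 3.2 (Strichartz estimate and scattering).** *Let $T\le\infty$, and let $\eta$ be a scalar solution of $i\eta_t=h_0\eta+F+G$ which is continuous in $H^1$. Then $\|\eta\|_{L^6L^\infty}\lesssim\mathcal M$, with*
$$\mathcal M=\|\eta\|_{L^\infty H^1}+\|\eta\|_{L^2X}+\|F\|_{L^2H^{1,2}}+\|G\|_{L^1H^1}.$$
*If $T=\infty$ and $\mathcal M<\infty$, then $e^{ith_0}\eta(t)$ converges in $H^1$ as $t\to\infty$.*

## §4 The nonlinear argument

For the decomposition (2.4), set $\mathcal S(t)=|z(t)|^2+\|f(t)\|_X$. Note that $\mathcal S\lesssim\epsilon$.

**Lemma 4.1.** *The function $f$ solves (3.1) with $\ell=\dot\theta-\omega_0=O(\epsilon)$ and $G={}^t(-b(\eta),\overline{b(\eta)})$. At each time,*
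$$\|F\|_{H^{1,2}}+\|P_df\|_{L^2}+\sum_\mu|(i\partial_t-\Lambda_\mu)z^\mu|\lesssim\epsilon\,\mathcal S,\qquad\|G\|_{H^1}\lesssim\epsilon\|\eta\|_{L^\infty}^6.\tag{4.1}$$

*Proof.* By (H2), $|b(\eta)|\lesssim|\eta|^7$ and $|b'(\eta)|\lesssim|\eta|^6$. This gives the bound on $G$, and also $\|G\|_{L^{2,-2}}\lesssim\epsilon\mathcal S$.

Write $\phi=\phi_\omega$ and $r=y+\eta$, where $y$ is the first component of $Z$. Taylor's formula gives
$$n_\omega(r)-n_\omega(y)+b(\eta)=-[b'(\phi+y)-b'(\phi)]\eta-\int_0^1(1-\tau)[b''(\phi+y+\tau\eta)-b''(\tau\eta)](\eta,\eta)\,d\tau .$$
The first bracket is $O(|y|)$, with $x$-derivative $O(|y|+|y_x|)$. The second is $O(|\phi+y|)$, with $x$-derivative $O(|\phi_x+y_x|+|\phi+y||\eta_x|)$. Since $\phi$ and $y$ decay rapidly,
$$\|N_\omega(R)-N_\omega(Z)-G\|_{H^{1,2}}\lesssim\epsilon\mathcal S.$$
Since $|z|+|\omega-\omega_0|\lesssim\epsilon$, we deduce
$$\|N_\omega(R)\|_{L^{2,-2}}\lesssim\mathcal S,\qquad\Big\|P_c(\omega)N_\omega(R)-G-\sum_\mu z^\mu N_\mu\Big\|_{H^{1,2}}\lesssim\epsilon\mathcal S.\tag{4.2}$$

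Differentiate (2.2) in time and use (2.3). The terms containing $H_\omega R$ vanish, and we get
$$q'(\omega)(|\dot\omega|+|\dot\gamma|)\lesssim\epsilon(|\dot\omega|+|\dot\gamma|)+\mathcal S.$$
Hence $|\dot\omega|+|\dot\gamma|\lesssim\mathcal S$, and $\ell=\dot\gamma+\omega-\omega_0=O(\epsilon)$. Pairing (2.3) with $\sigma_3\xi_j(\omega)$ gives $i\dot z_j=\lambda_j(\omega)z_j+O(\mathcal S)$. This implies the bound on $(i\partial_t-\Lambda_\mu)z^\mu$.

Applying $P_c(\omega)$ to (2.3) gives (3.1), with
$$\begin{aligned}F={}&(V_\omega-V)f+\dot\gamma\big(\sigma_3Z-P_d(\omega)\sigma_3R\big)-i\dot\omega\big(\partial_\omega P_d(\omega)\big)R\\&+P_c(\omega)N_\omega(R)-G-\sum_\mu z^\mu N_\mu .\end{aligned}$$
The three terms in the first line are $O(\epsilon\mathcal S)$ in $H^{1,2}$. So is the second line, by (4.2). Finally, $P_df=(P_d-P_d(\omega))f$ is $O(\epsilon\mathcal S)$ in $L^2$. ∎

*Proof of Theorem 1.1.* On $[0,T]$, Lemmas 3.1 and 4.1 give
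$$\|\mathcal S\|_{L^2}\lesssim\epsilon+\epsilon\|\mathcal S\|_{L^2}+\epsilon\|\eta\|_{L^6L^\infty}^6 .$$
Since $\omega_0+\ell=\dot\theta$, the first component of (3.1) reads
$$(i\partial_t-h_0)(e^{i\theta}\eta)=e^{i\theta}\Big(Vf+\sum_\mu z^\mu N_\mu+F\Big)_1-e^{i\theta}b(\eta).$$
The first term on the right is $O(\mathcal S)$ in $H^{1,2}$. So Lemma 3.2 gives
$$\|\eta\|_{L^6L^\infty}\lesssim\epsilon+\|\mathcal S\|_{L^2}+\epsilon\|\eta\|_{L^6L^\infty}^6 .$$
Therefore $I(T)=\|\mathcal S\|_{L^2}+\|\eta\|_{L^6L^\infty}$ satisfies $I\lesssim\epsilon(1+I+I^6)$. The function $I$ is continuous and $I(0)=0$. For small $\epsilon$ it follows that $I(T)\lesssim\epsilon$ for all $T$.

Lemma 3.2 with $T=\infty$ now shows that $e^{ith_0}e^{i\theta(t)}\eta(t)$ converges in $H^1$ to some $u_+$. We have $\|u_+\|_{H^1}\lesssim\sup_t\|\eta(t)\|_{H^1}\lesssim\epsilon$. Also $z(t)\to0$, because $z\in L^4(0,\infty)$ and $\dot z$ is bounded.

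By conservation of mass and (2.2),
$$q(\omega(t))=\|u_0\|_{L^2}^2-\|r(t)\|_{L^2}^2\longrightarrow\|u_0\|_{L^2}^2-\|u_+\|_{L^2}^2 .$$
By (H5), $\omega(t)$ tends to a limit $\omega_+\in\mathcal O$. Inserting these limits in $u=e^{i\theta}(\phi_\omega+Z_1+\eta)$ proves the theorem. ∎

## §5 Background on Bloch functions for $h_0$

We will use the standard fact that $R_{h_0}(E)$, for $E\notin\Sigma$, is bounded from $L^{2,\tau}$ to $H^{1,\tau}$ for every $\tau$. In this norm it is continuous in $E$ and tends to $0$ as $\operatorname{Re}E\to-\infty$. This follows by conjugating $h_0$ with $\langle x/L\rangle^\tau$ for $L$ large.

Write $\Sigma=[e_0,e_1]\cup\dots\cup[e_{2n_0},\infty)$. Let $c(x,E)$ and $s(x,E)$ solve $h_0\psi=E\psi$, with $c=s'=1$ and $c'=s=0$ at $x=0$. The next statement is classical; see [L, Ch. 8], [GH, Ch. 1], and the overview in [BET, §2].

**Theorem 5.1.** *For $\operatorname{Im}E>0$, the solutions of $h_0\psi=E\psi$ which are square integrable near $\pm\infty$ are the multiples of $\psi_\pm=c\pm m_\pm s$, where*
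$$m_\pm(E)=\frac{i\sqrt{\prod_{j=0}^{2n_0}(E-e_j)}\pm Q(E)}{\prod_{j=1}^{n_0}(E-d_j)},\qquad\operatorname{Im}m_\pm>0 .\tag{5.1}$$
*Here $Q$ is a real polynomial of degree less than $n_0$, and the numbers $d_j\in[e_{2j-1},e_{2j}]$ satisfy $s(1,d_j)=0$. Moreover $\psi_\pm(x\pm1)=\rho\,\psi_\pm(x)$, with $|\rho(E)|<1$.*

If $d_j$ is a band edge, then the periodic or antiperiodic solution at that edge vanishes at $x=0$. There is one such solution for each edge, up to a factor, and its zeros are isolated. So after a translation in $x$ **we may assume that no $d_j$ lies in $\Sigma$**.

Let $\mathcal U=\{\operatorname{Im}E\ge0,\ \operatorname{dist}(E,\Sigma)\le r_0\}$, with $r_0$ so small that $\mathcal U$ contains no $d_j$. By (5.1), $m_\pm$ is continuous on $\mathcal U$ and $m_\pm=i\sqrt E+O(1)$ there. On $\Sigma$ we have $\psi_-=\overline{\psi_+}$ and $|\rho|=1$. The function $\nu=\operatorname{Im}m_+=\operatorname{Im}m_-$ is smooth and positive in the interior of $\Sigma$.

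**Lemma 5.2.** *For $E\in\mathcal U$ and $\pm x\ge0$,*
$$|\psi_\pm|+\langle E\rangle^{-1/2}|\psi_\pm'|\lesssim|\rho|^{|x|},\qquad\langle E\rangle^{1/2}|s|+|s'|\lesssim\langle x\rangle|\rho|^{-|x|}.\tag{5.2}$$
*If $\operatorname{Im}E>0$, $v\in H^2$ and $(h_0-E)v=g\in L^{2,2}$, then for $\pm x\ge0$*
$$v(x)=\psi_\pm(x)\Big(v(0)+\int_0^xs\,g\Big)+s(x)\int_x^{\pm\infty}\psi_\pm\,g,\tag{5.3}$$
*and*
$$\|v\|_{L^\infty}+\langle E\rangle^{-1/2}\|v'\|_{L^\infty}\lesssim|v(0)|+\langle E\rangle^{-1/2}\|g\|_{L^{2,2}}.\tag{5.4}$$
*For large $|E|$ the term $|v(0)|$ can be omitted from (5.4).*

*Proof.* Since $\operatorname{Im}\sqrt E$ is bounded on $\mathcal U$, Gronwall's inequality bounds the left sides of (5.2) on $[-1,1]$. In particular $\rho^{-1}=\psi_+(-1)$ is bounded, and the estimate for $\psi_\pm$ follows. Next,
$$s(x+1)=\rho^{-1}s(x)+s(1)\psi_+(x),$$
because both sides are solutions with the same value at $0$ and the same Wronskian with $\psi_+$. Iteration gives the estimate for $s$ when $x\ge0$. The case $x\le0$ is symmetric.

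Integration gives
$$\psi_\pm v'-\psi_\pm'v=\int_x^{\pm\infty}\psi_\pm g,\qquad sv'-s'v=-v(0)-\int_0^xsg.$$
Solving for $v$, with $\psi_\pm s'-\psi'_\pm s=1$, we get (5.3). The same formula holds for $v'$, with $\psi'_\pm$ and $s'$ in front. Then (5.2) gives (5.4).

Finally, subtract the two versions of the first identity at $x=0$. This yields $|m_++m_-||v(0)|\lesssim\|g\|_{L^1}$, which proves the last claim. ∎

For $E$ in the interior of $\Sigma$ set
$$\Psi_1=(2\pi\nu)^{-1/2}\operatorname{Re}\psi_+,\qquad\Psi_2=(2\pi\nu)^{-1/2}\operatorname{Im}\psi_+=(\nu/2\pi)^{1/2}s.$$
With (5.1), the Weyl–Titchmarsh expansions on the line and on the half-lines [T, Ch. 9] take the following form. Part (a) is the Bloch expansion written in a real basis.

**Theorem 5.3.** *(a) The map $\varphi\mapsto(\langle\varphi,\Psi_k(\cdot,E)\rangle)_{k=1,2}$ extends to a unitary operator from $L^2(\mathbb R)$ onto $L^2(\Sigma,\mathbb C^2)$. It turns $h_0$ into multiplication by $E$.*

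*(b) The Dirichlet realization of $h_0$ on $\mathbb R^\pm$ is diagonalized by the functions $s(\cdot,E)$. Its spectral measure is $\pi^{-1}\nu\,dE$ on $\Sigma$, plus atoms at some of the $d_j$. The corresponding eigenfunctions decay exponentially.*

The last input is due to Firsova [F]; see also the Main Theorem of [C2].

**Theorem 5.4.** $\|e^{-ith_0}\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}+|t|^{-1/3}$.

## §6 A stationary estimate for $H$

For $g={}^t(g_1,g_2)$ set $\|g\|_Y=\|g_1\|_{L^{2,2}}+\|g_2\|_{L^{2,-2}}$. The weak norm on the second component will absorb the term $\ell\sigma_3$ in §7.

**Lemma 6.1.** *There is $\kappa>0$ such that the following holds for $v\in H^2$ and $\zeta=\lambda+i\delta$, with $\lambda\ge-\omega_0/2$ and $0<\delta<\kappa$. First,*
$$\|v\|_X\lesssim\|(H-\zeta)v\|_Y+\|P_dv\|_{L^2}+\delta^{1/2}\|v\|_{L^2}.\tag{6.1}$$
*Second, if $|\lambda-2\lambda_j|<\kappa$, then for every $a\in\mathbb C$,*
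$$|a|\lesssim\|(H-\zeta)v+aN_j\|_Y+\|P_dv\|_{L^2}+\delta^{1/2}\|v\|_{L^2}.\tag{6.2}$$

*Proof.* Suppose one of the estimates fails for every $\kappa$. Then there are $v_k$, $a_k$ and $\zeta_k$, with $\delta_k=\operatorname{Im}\zeta_k\searrow0$, such that
$$\|v_k\|_X+|a_k|=1,\qquad\|(H-\zeta_k)v_k+a_kN_j\|_Y+\|P_dv_k\|_{L^2}+\delta_k^{1/2}\|v_k\|_{L^2}\to0.\tag{6.3}$$
Moreover, either all $a_k$ vanish or $\zeta_k\to2\lambda_j$.

Along a subsequence, $v_k\rightharpoonup v$ in $X$, $a_k\to a$, and $\operatorname{Re}\zeta_k\to\lambda\in[-\omega_0/2,\infty]$. Clearly $P_dv=0$. Since $V:X\to L^{2,2}$ is compact,
$$g_k:=(H-V-\zeta_k)v_k\longrightarrow g:=-Vv-aN_j\quad\text{in }Y,$$
and $g$ decays rapidly. With $E_k=\zeta_k-\omega_0$, the components satisfy
$$(h_0-E_k)v_{k,1}=g_{k,1},\qquad v_{k,2}=-R_{h_0}(-\omega_0-\zeta_k)g_{k,2}.$$

*The limit $\lambda$ is finite.* Otherwise $a_k=0$, and $v_{k,2}\to0$ in $X$. By (5.4), $v_{k,1}\to0$ uniformly. So $v=0$ and $g=0$. Now (5.4) gives $\|v_{k,1}\|_X\lesssim\|g_{k,1}\|_{L^{2,2}}\to0$, contradicting (6.3).

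*The convergence is strong.* Put $E=\lambda-\omega_0$. Since $-\omega_0-\lambda<0$, we have $v_{k,2}\to v_2$ in $X$, with $v_2\in H^2$. If $E\notin\Sigma$, the same holds for the first component.

If $E\in\Sigma$, then $v_{k,1}$ is bounded in $W^{1,\infty}$ by (5.4), and in $H^2_{loc}$ by its equation. It therefore converges in $C^1_{loc}$, and in $X$ by dominated convergence. In all cases,
$$\|v\|_X+|a|=1,\qquad v\in L^\infty,\qquad(H-\lambda)v=-aN_j .\tag{6.4}$$

*The point $E$ is not a band edge.* Otherwise $\lambda$ is a threshold. Then $\lambda\ne2\lambda_j$, so $a=0$. By (6.4), $\lambda$ is a resonance, contrary to (H7).

*The limit $v$ lies in $H^2$.* It remains to check this for $v_1$ when $E$ is interior to $\Sigma$. Pass to the limit in (5.3). We find a constant $\alpha$ such that $v_1-\alpha\psi_+$ and its derivative decay rapidly as $x\to+\infty$.

Multiply the equation for $v_{k,1}$ by $\overline{v_{k,1}}$, integrate over $(x,\infty)$ and take imaginary parts:
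$$\operatorname{Im}(v_{k,1}'\overline{v_{k,1}})(x)=\delta_k\|v_{k,1}\|_{L^2(x,\infty)}^2+\operatorname{Im}\int_x^\infty g_{k,1}\overline{v_{k,1}}.$$
Let $k\to\infty$, using (6.3), and then let $x\to+\infty$. The right side tends to $0$. The left side tends to $|\alpha|^2\operatorname{Im}(\psi_+'\overline{\psi_+})=|\alpha|^2\nu(E)$. Hence $\alpha=0$. The same argument applies at $-\infty$. So $v_1\in L^2$, and $v_1\in H^2$ by its equation.

*Conclusion.* If $a\neq0$, then $\lambda=2\lambda_j$ and (6.4) contradicts Lemma 2.3. So $a=0$, and $v$ is an eigenvector of $H$ with $P_dv=0$. This contradicts (H7). ∎

## §7 Proof of Lemma 3.1

*First step: removal of the initial datum and of $G$.* Put $W=\langle x\rangle^{-4}$ and consider the damped equation
$$iv_t=\big(\sigma_3(h_0+\omega_0+\ell)-iW\big)v+G.\tag{7.1}$$
It is diagonal and preserves the condition $v=\sigma_1\bar v$. Since $|W''|\le20W$, integration by parts gives
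$$\operatorname{Re}\langle Av,Wv\rangle\ge\int W(|v_x|^2+|v|^2)\approx\|v\|_X^2.$$
Also $\frac12\frac d{dt}\langle Av,v\rangle+\operatorname{Re}\langle Av,Wv\rangle\le|\langle AG,v\rangle|$. Hence, on any interval starting at $t_0$,
$$\|v\|_{L^\infty H^1}+\|v\|_{L^2X}\lesssim\|v(t_0)\|_{H^1}+\|G\|_{L^1H^1}.\tag{7.2}$$

Let $v$ solve (7.1) with $v(0)=f(0)$, and set $w=f-v$ on $[0,T]$. Extend $\ell$ by zero to $\mathbb R$, and put $w=0$ for $t<0$. For $t>T$, continue $w$ as a solution of (7.1) with $G=0$. Let $a_\mu$ equal $z^\mu$ on $[0,T]$, and extend it continuously so that it is affine on $[-1,0]$ and $[T,T+1]$ and zero elsewhere.

Then $w=\sigma_1\bar w$, and on all of $\mathbb R$
$$iw_t=(H+\ell\sigma_3)w+\sum_\mu a_\mu N_\mu+F^\sharp.\tag{7.3}$$
Here $F^\sharp=F+(V+iW)v$ on $[0,T]$, and $F^\sharp=-(V+iW)w-\sum a_\mu N_\mu$ elsewhere. From now on time norms are taken on $\mathbb R$. By (7.2),
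$$\|w\|_{L^\infty H^1}+\|F^\sharp\|_{L^2L^{2,2}}+\|P_dw\|_{L^2L^2}+\sum_\mu\|(i\partial_t-\Lambda_\mu)a_\mu\|_{L^2}\lesssim\mathcal B.\tag{7.4}$$
Also by (7.2), the quantity $J=\|w\|_{L^2X}+\sum_\mu\|a_\mu\|_{L^2}$ is finite. It suffices to prove $J\lesssim\mathcal B+\epsilon_1J$.

*Second step: Fourier transform in time.* Decrease $\kappa$ so that $\kappa<\min(1,\omega_0/2)$ and $|\Lambda_\mu-2\lambda_j|\ge2\kappa$ whenever $z^\mu\ne z_j^2$. Put $\Theta(t)=\int_0^t\ell$. For $0<\delta<\kappa$ and $\zeta=\lambda+i\delta$, write
$$\widetilde w(\lambda)=\int e^{i\zeta t+i\Theta(t)}w(t)\,dt,$$
and use the same notation for other functions. From (7.3),
$$(H-\zeta)\widetilde w+\sum_\mu\widetilde a_\mu N_\mu=\big[\ell(1-\sigma_3)w-F^\sharp\big]^\sim,\qquad(\zeta-\Lambda_\mu)\widetilde a_\mu=\big[(i\partial_t-\Lambda_\mu-\ell)a_\mu\big]^\sim .$$
In particular $\widetilde w(\lambda)\in H^2$ for almost every $\lambda$. Define
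$$\mathcal E(\lambda)=\Big\|(H-\zeta)\widetilde w+\sum_\mu\widetilde a_\mu N_\mu\Big\|_Y+\|P_d\widetilde w\|_{L^2}+\delta^{1/2}\|\widetilde w\|_{L^2}+\sum_\mu|(\zeta-\Lambda_\mu)\widetilde a_\mu|.$$
The first component of $(1-\sigma_3)w$ vanishes, so $\|\ell(1-\sigma_3)w\|_Y\lesssim\epsilon_1\|w\|_X$. Furthermore,
$$\delta\int_0^\infty e^{-2\delta t}\|w\|_{L^2}^2\,dt\le\tfrac12\|w\|^2_{L^\infty L^2}.$$
Plancherel's theorem and (7.4) therefore give, uniformly in $\delta$,
$$\|\mathcal E\|_{L^2_\lambda}\lesssim\mathcal B+\epsilon_1J.\tag{7.5}$$

*Third step: the modes.* Fix $j$. If $|\lambda-2\lambda_j|\ge\kappa$, then $|\widetilde a_j|\le\mathcal E/\kappa$ by the definition of $\mathcal E$. If $|\lambda-2\lambda_j|<\kappa$, then $|\widetilde a_\mu|\le\mathcal E/\kappa$ for all the other monomials, and (6.2) gives $|\widetilde a_j|\lesssim\mathcal E$.

Integrate in $\lambda$ and let $\delta\to0$. Since $|z^\mu|\le\sum_j|z_j^2|$, we obtain
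$$\sum_\mu\|a_\mu\|_{L^2}\lesssim\mathcal B+\sum_j\|a_j\|_{L^2}\lesssim\mathcal B+\epsilon_1J.\tag{7.6}$$

*Fourth step: the radiation.* Choose a smooth real function $\chi$ with $\chi(\lambda)=0$ for $\lambda\le-\omega_0/2$ and $\chi(\lambda)+\chi(-\lambda)=1$. By (6.1), $\|\widetilde w\|_X\lesssim\mathcal E+\sum|\widetilde a_\mu|$ on the support of $\chi$. Using (7.5) and (7.6) and letting $\delta\to0$, we get
$$\|\chi(i\partial_t)e^{i\Theta}w\|_{L^2X}\lesssim\mathcal B+\epsilon_1J.$$

The operator $\chi(i\partial_t)$ is convolution with a distribution $k$. The product $tk(t)$ is a Schwartz function, because $\chi'\in C_0^\infty$. The commutator $[\chi(i\partial_t),e^{i\Theta}]$ has kernel $k(t-t')(e^{i\Theta(t')}-e^{i\Theta(t)})$, which is bounded by $\epsilon_1|(t-t')k(t-t')|$. So the commutator has norm $O(\epsilon_1)$ on $L^2X$, and
$$\|\chi(i\partial_t)w\|_{L^2X}\lesssim\mathcal B+\epsilon_1J.$$

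Finally, $w=\sigma_1\bar w$ implies $w=\chi(i\partial_t)w+\sigma_1\overline{\chi(i\partial_t)w}$. Hence $\|w\|_{L^2X}\lesssim\mathcal B+\epsilon_1J$. Together with (7.6) this completes the proof. ∎

## §8 Proof of Lemma 3.2

*First step: the free Strichartz estimate.* The kernel of $e^{-\tau A}$ is bounded by $e^{-\tau}$ times the free heat kernel. With Theorem 5.4 this gives
$$\|e^{-ith_0}e^{-\tau A}\|_{L^1\to L^\infty}\lesssim e^{-\tau}\min\big(\tau^{-1/2},\,|t|^{-1/2}+|t|^{-1/3}\big)\lesssim e^{-\tau}(1+\tau^{-1/6})|t|^{-1/3}.$$
Integrating against $\tau^{-1/2}d\tau$, we get $\|e^{-ith_0}A^{-1/2}\|_{L^1\to L^\infty}\lesssim|t|^{-1/3}$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality then yield
$$\|e^{-ith_0}\varphi\|_{L^6L^\infty}\lesssim\|A^{1/4}\varphi\|_{L^2}.\tag{8.1}$$

*Second step: the method of images.* Let $\Pi$ be the orthogonal projection onto the second component in Theorem 5.3(a). It commutes with $h_0$, and its kernel is
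$$\Pi(x,y)=\frac1{2\pi}\int_\Sigma s(x,E)s(y,E)\,\nu(E)\,dE.$$
When $P=0$, it is the projection onto odd functions.

Compare this kernel with Theorem 5.3(b). For $\varphi$ supported in $\mathbb R^\pm$ we find $\varphi=2\Pi\varphi+K_\pm\varphi$ on $\mathbb R^\pm$, where $K_\pm$ projects onto the Dirichlet eigenfunctions.

Choose a smooth $\chi_+$ equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. Put $\chi_-(x)=\chi_+(-x)$. Then
$$1=2\sum_\pm\chi_\pm\Pi\chi_\pm+K,\qquad K=1-\chi_+^2-\chi_-^2+\sum_\pm\chi_\pm K_\pm\chi_\pm .\tag{8.2}$$
The operator $K$ is bounded on $L^2$, and from $X$ to $L^2\cap L^\infty$.

*Third step: smoothing.* Let $\Pi_\infty$ be the spectral projection of $h_0$ for $[e_{2n_0}+1,\infty)$. For every time interval $I$ we claim
$$\Big\|A^{1/4}\Pi\int_Ie^{ith_0}F\,dt\Big\|_{L^2}\lesssim\|F\|_{L^2(I,L^{2,2})},\qquad\Big\|A^{1/2}\Pi_\infty\int_Ie^{ith_0}F\,dt\Big\|_{L^2}\lesssim\|F\|_{L^2(I,H^{1,2})}.\tag{8.3}$$
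The Bloch coefficients of the integral are $\langle\widehat F(E),\Psi_k(\cdot,E)\rangle$, where $\widehat F(E)=\int_Ie^{itE}F\,dt$. By Plancherel's theorem in $t$, it suffices to show
$$|\langle\varphi,\Psi_2\rangle|\lesssim\langle E\rangle^{-1/4}\|\varphi\|_{L^{2,2}}\ \text{ on }\Sigma,\qquad|\langle\varphi,\Psi_k\rangle|\lesssim E^{-3/4}\|\varphi\|_{H^{1,2}}\ \text{ for }E\ge e_{2n_0}+1.$$
The first bound follows from (5.2), since $\Psi_2=(\nu/2\pi)^{1/2}s$ and $\nu\lesssim\langle E\rangle^{1/2}$. In the range of the second bound $\nu\approx E^{1/2}$, so $|\Psi_k|\lesssim E^{-1/4}$ and $|\Psi_k'|\lesssim E^{1/4}$. It then follows from $E\langle\varphi,\Psi_k\rangle=\langle\varphi',\Psi_k'\rangle+\langle P\varphi,\Psi_k\rangle$.

*Fourth step: the bound in $L^6L^\infty$.* The functions $y_\pm=\Pi\chi_\pm\eta$ solve
$$(i\partial_t-h_0)y_\pm=\Pi F_\pm+\Pi\chi_\pm G,\qquad F_\pm=\chi_\pm F+2\chi_\pm'\eta_x+\chi_\pm''\eta,\tag{8.4}$$
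and $\|F_\pm\|_{L^2L^{2,2}}\lesssim\mathcal M$. In Duhamel's formula, the initial datum and $G$ contribute $O(\mathcal M)$ in $L^6L^\infty$, by (8.1) and Minkowski's inequality.

By (8.1) and (8.3), the operator $F\mapsto\int e^{-i(t-t')h_0}\Pi F(t')\,dt'$ is bounded from $L^2L^{2,2}$ to $L^6L^\infty$. The Christ–Kiselev lemma ([CK], [SmS, Lemma 3.1]) says that an integral operator with continuous kernel, bounded from $L^p_t$ to $L^q_t$ between Banach-valued functions with $p<q$, stays bounded with comparable norm when restricted to $t'<t$. We apply it with $(p,q)=(2,6)$, after inserting a factor $e^{-\tau A}$ to make the kernel continuous, and let $\tau\to0$. Hence $\|y_\pm\|_{L^6L^\infty}\lesssim\mathcal M$.

Also $\|K\eta\|_{L^6L^\infty}\lesssim\|\eta\|_{L^2X}^{1/3}\|\eta\|_{L^\infty X}^{2/3}\lesssim\mathcal M$. By (8.2), $\|\eta\|_{L^6L^\infty}\lesssim\mathcal M$.

*Fifth step: scattering.* Let $T=\infty$ and $\mathcal M<\infty$. By (8.3) and (8.4), $e^{ith_0}y_\pm(t)$ converges in $L^2$ to some $\varphi_\pm\in\operatorname{Ran}\Pi$.

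By its equation, $\eta$ is uniformly continuous in $H^{-1}$. It is bounded in $H^1$, so it is uniformly continuous in $L^2$. Since $K\eta\in L^2L^2$, it follows that $K\eta(t)\to0$ in $L^2$. Thus (8.2) gives
$$e^{ith_0}\eta(t)=2\sum_\pm e^{ith_0}\chi_\pm e^{-ith_0}\varphi_\pm+o(1)\quad\text{in }L^2.$$

The right side converges, by Cook's argument. Indeed, by density it suffices to treat $\varphi=\int a(E)s(\cdot,E)\,dE$, with $a$ smooth and compactly supported in the interior of $\Sigma$. The coefficients of $[h_0,\chi_\pm]$ have compact support. So two integrations by parts in $E$ give $\|[h_0,\chi_\pm]e^{-ith_0}\varphi\|_{L^2}=O(t^{-2})$, which is integrable at infinity.

Hence $e^{ith_0}\eta(t)$ converges in $L^2$, and therefore $(1-\Pi_\infty)e^{ith_0}\eta(t)$ converges in $H^1$. The remaining part $\Pi_\infty e^{ith_0}\eta(t)$ converges in $H^1$ by Duhamel's formula and the second estimate in (8.3). ∎
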